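\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\M}{\mathcal{M}_{-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\cc}{\mathtt{c}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Hyperbolic metrics on surfaces with convex and concave boundary curves}
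\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which conformal structures on a compact surface can be represented by a
hyperbolic metric whose boundary curves have constant geodesic curvature and
prescribed total curvatures $d_1,\ldots,d_k$. Rupflin proved existence and
uniqueness for positive $d_i$. We prove existence on the whole range allowed by
Gauss--Bonnet, except on an explicit resonant set contained in a locally finite
union of hyperplanes. On this set existence can fail, and we decide exactly when
it does if at most one $d_i$ is $2\pi$ or larger, in particular if $k=2$. On the
half-space $\sum d_i>0$ we show that uniqueness holds for all conformal
structures if and only if no $d_i$ is negative.
\end{abstract}

\maketitle

\section{Introduction}

To uniformise a surface with boundary one has to decide how the curvature
required by the Gauss--Bonnet formula is shared between the interior and the
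boundary curves. Osgood, Phillips and Sarnak \cite{OPS} placed all of it either
in the interior or on the boundary, and Brendle \cite{Brendle} treated the
intermediate cases in which both contributions have the same sign. Rupflin
\cite{Rupflin} instead considered hyperbolic metrics for which each boundary
curve contributes a prescribed positive amount. Here we ask which amounts can be
prescribed.

Throughout, $M$ is a compact connected oriented surface of genus $\gamma$ with
boundary curves $\Ga_1,\ldots,\Ga_k$, $k\geq1$, and Euler characteristic
$\chi<0$, and $\N=\{1,2,\ldots\}$. For $d\in\R^k$ we let $\M^d$ be the set of
smooth metrics $g$ on $M$ with Gauss curvature $-1$ whose geodesic curvature
$k_g$ satisfies
\begin{equation}\label{def:Md}
k_g\vert_{\Ga_i}\cdot L_g(\Ga_i)\equiv d_i,\qquad i=1,\ldots,k.
\end{equation}
Convex boundary curves have $d_i>0$ and concave ones $d_i<0$. The area of such a
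metric is
\[
A(d):=\sum_i d_i-2\pi\chi,
\]
so $\M^d$ is empty unless $A(d)>0$, in which case we call $d$ \emph{admissible}.

The main theorem of \cite{Rupflin} states that for $d_1=\ldots=d_k>0$ every
conformal structure is represented by a unique element of $\M^d$, and
\cite[Lemma 3.1]{Rupflin} gives this for all $d\in(0,\infty)^k$. For $k=1$,
G.~Wang \cite{Wang} extended it to all admissible $d$. The related problem of
prescribing the curvatures themselves was studied by L\'opez-Soriano, Malchiodi
and Ruiz \cite{LMR}. Closer to our problem is the double mean field equation,
for which Battaglia and L\'opez-Soriano \cite{BLS} proved quantisation of
blow-up and existence for non-critical parameters, and whose degree on planar
domains was computed by Battaglia, Caristo, Hu and Wang \cite{BCHW}. That
equation prescribes a single mass on the whole boundary, so it does not give
\eqref{def:Md} when $k\geq2$.

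One might hope that existence and uniqueness hold for every admissible $d$. We
shall see that both can fail, but that existence fails only on a thin set. We
call $d$ \emph{resonant} if there are a non-empty set $J\subset\{1,\ldots,k\}$
and numbers $m_i\in\N$, $i\in J$, with
\begin{equation}\label{def:res}
d_i>2\pi m_i\ \text{ for } i\in J\qquad\text{and}\qquad
A(d)=\sum_{i\in J}(d_i-2\pi m_i).
\end{equation}
The second condition reads $\sum_{j\notin J}d_j=2\pi(\chi-\sum_{i\in J}m_i)$.
Resonant vectors thus have entries of both signs and lie in a locally finite
union of hyperplanes. Our first main result is the following.

\begin{thm}\label{thm:1}
Let $d\in\R^k$ be admissible and not resonant. Then for every conformal
structure $\cc$ on $M$ the set of metrics in $\M^d$ which are compatible with
$\cc$ is non-empty and compact in $C^\infty$.
\end{thm}

Resonance is a real obstruction.

\begin{thm}\label{thm:2}
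Let $d$ be resonant with $d_j<2\pi$ for $j=2,\ldots,k$. Then every conformal
structure on $M$ is represented by a metric in $\M^d$ if and only if $\gamma=0$
and $d_2,\ldots,d_k\in-2\pi\N$.
\end{thm}

The two theorems settle the existence question for all $d$ with at most one
entry in $[2\pi,\infty)$, and for all $d$ if $k=2$. Namely, for $k=2$ and
$d_1\geq d_2$, every conformal structure is represented in $\M^d$ if and only if
\[
d_1+d_2>-4\pi\gamma\qquad\text{and}\qquad d_2\notin-4\pi\gamma-2\pi\N.
\]
For uniqueness we obtain the following result.

\begin{thm}\label{thm:3}
Let $d\in\R^k$ be admissible.
\begin{enumerate}
\item[(i)] If all $d_i\geq0$, or all $d_i\leq0$, then every conformal structure
is represented by exactly one metric in $\M^d$.
\item[(ii)] If $\sum_i d_i>0$ and some $d_j$ is negative, then some conformal
structure is represented by at least two metrics in $\M^d$.
\end{enumerate}
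\end{thm}

So within the half-space $\sum d_i>0$, Rupflin's uniformisation theorem holds
precisely on the closed positive orthant. Part (i) is due to \cite{Rupflin} for
positive entries and is a standard convexity argument for non-positive ones; the
new statement is (ii). We leave two cases open: existence for resonant $d$ with
at least two entries in $[2\pi,\infty)$, which requires $k\geq3$, and uniqueness
for $d$ with entries of both signs and $2\pi\chi<\sum d_i\leq0$.

Several of our tools come from elsewhere. That each boundary bubble carries the
mass $2\pi$ is known from \cite{BLS} and the work cited there. We derive it in
the form we need by reflecting the Schwarzian derivative, which was used to
classify solutions of the Liouville equation on a half-plane in \cite{GM,GJM}.
We compute a degree by adding an infinitesimal rotation, an idea from the degree
theory of $S^1$-invariant gradient maps \cite{Dancer,IV}. The maximum principle
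argument for Proposition \ref{prop:c} is of the type used by Payne \cite{Payne},
and holonomy obstructions like the one behind Theorem \ref{thm:2} are familiar
for spherical cone metrics, see \cite{MP}.

Section \ref{sect:2} treats metrics with prescribed boundary curvatures of
either sign and describes how metrics with bounded total curvatures can blow up.
The three theorems are proved in Section \ref{sect:3}, using a flat cone metric
which is constructed in the appendix.

\section{Hyperbolic surfaces with boundary curves of constant curvature}\label{sect:2}

Let $g_0$ be a metric with geodesic boundary, Gauss curvature $K_0$ and outer
unit normal $\nu$. The curvatures of $g=e^{2u}g_0$ are given by
\begin{equation}\label{eq:trafo}
K_g=e^{-2u}(K_0-\Delta u),\qquad k_g=e^{-u}\pa_\nu u.
\end{equation}
Unless stated otherwise, operators and integrals refer to $g_0$. We first take
$g_0$ to be the hyperbolic metric with geodesic boundary in a given conformal
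class and set, for $c\in(-1,1)^k$ and $u\in H^1(M)$,
\[
I_c(u)=\frac12\int_M\big(\abs{\na u}^2+e^{2u}-1-2u\big)-\sum_ic_i\int_{\Ga_i}e^u,
\qquad W(c)=-\inf I_c.
\]
The next result extends \cite[Lemma 2.1]{Rupflin} to curvatures of mixed sign.

\begin{prop}\label{prop:c}
For every conformal structure $\cc$ and every $c\in(-1,1)^k$ there is a unique
hyperbolic metric $g_c$ compatible with $\cc$ which has geodesic curvature $c_i$
on $\Ga_i$, $i=1,\ldots,k$. The function $W$ is convex and $C^1$, with
$\pa_iW(c)=L_{g_c}(\Ga_i)$.
\end{prop}

\begin{proof}
By the proof of \cite[Proposition 2.2]{Rupflin}, see also
\cite[Remark 2.4]{Rupflin}, the maps $u\mapsto\int_{\Ga_i}e^u$ are continuous
along weakly convergent sequences in $H^1$, the functional $I_c$ is weakly lower
semicontinuous and coercive, locally uniformly in $c$, and its minimisers $u_c$
are smooth. By \eqref{eq:trafo}, $g_c=e^{2u_c}g_0$ has the required curvatures.

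To prove uniqueness let $g$ and $w^{-2}g$, $w>0$, be two such metrics. Computing
with respect to $g$, we have
\[
w\Delta w=\abs{\na w}^2+w^2-1\ \text{ in }M,\qquad
\pa_\nu w=c_i(w-1)\ \text{ on }\Ga_i.
\]
Let $B$ be the trace-free Hessian of $w$ and let
\[
\Phi:=w^{-1}\big(\abs{\na w}^2-(w-1)^2\big)=\Delta w-2(w-1).
\]
Differentiating $w\Phi$ gives $w\na\Phi=2B(\na w)$, while $K_g=-1$ gives
$\operatorname{div}B=\frac12\na\Delta w-\na w=\frac12\na\Phi$. Taking the
divergence of the first identity we find $w\Delta\Phi=2\abs{B}^2\geq0$. If $\ttt$
is a unit tangent of $\Ga_i$, then
$B(\ttt,\nu)=\pa_\ttt\pa_\nu w-c_i\pa_\ttt w=0$, so on $\pa M$
\[
w\,\pa_\ttt\Phi=2B(\ttt,\ttt)\,\pa_\ttt w,\qquad
w\,\pa_\nu\Phi=-2B(\ttt,\ttt)\,\pa_\nu w.
\]
It follows that $\Phi$ attains its maximum at a boundary point with
$\pa_\ttt w=0$. This is clear if $\Phi$ is constant. Otherwise Hopf's lemma gives
a maximum point on $\pa M$ with $\pa_\nu\Phi>0$ and $\pa_\ttt\Phi=0$, so that
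$B(\ttt,\ttt)\neq0$ and $\pa_\ttt w=0$. At such a point
$w\Phi=(c_i^2-1)(w-1)^2\leq0$.

Hence $\abs{\na w}\leq\abs{w-1}$ on $M$, and by Gronwall's lemma $w-1$ vanishes
either everywhere or nowhere. In the second case
\[
\Delta\log\abs{w-1}=1-\frac{\Phi}{(w-1)^2}\geq1\ \text{ in }M,\qquad
\pa_\nu\log\abs{w-1}=k_g\ \text{ on }\pa M.
\]
Integration gives $\int_{\pa M}k_g\,dS_g\geq\Area(M,g)$, which contradicts
Gauss--Bonnet as $\chi<0$. So $w\equiv1$.

Finally, $W$ is a supremum of affine functions, so it is convex, and
$(L_{g_c}(\Ga_i))_i$ is a subgradient at $c$. Uniqueness of $u_c$ and locally
uniform coercivity show that $c\mapsto u_c$ is weakly continuous. This
subgradient is therefore continuous in $c$, and $W$ is $C^1$.
\end{proof}

We can compute $W$ asymptotically on surfaces which contain long thin strips.
Let $\mathscr{E}$ be a collection of disjoint, essential and pairwise
non-isotopic simple arcs with endpoints on $\pa M$. We write $\si=ij$ if $\si$
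joins $\Ga_i$ to $\Ga_j$, where $i=j$ is allowed. Given weights $\mu_\si>0$ we
set
\begin{equation}\label{def:q}
q(x)=\frac12\sum_{\si=ij\in\mathscr{E}}\mu_\si\,(x_i+x_j)_+^2,\qquad x\in\R^k.
\end{equation}

\begin{lemma}\label{lemma:strips}
There are conformal structures $\cc_\de$, $\de>0$, on $M$ whose functions
$W=W_\de$ satisfy $W_\de(\de\,\cdot)\to q$ in $C^1_{loc}(\R^k)$ as $\de\to0$.
\end{lemma}

\begin{proof}
Add arcs to $\mathscr{E}$ until $M$ is cut into hexagons. Give
$\si\in\mathscr{E}$ the length $\ell_\si=\pi\de^2/\mu_\si$ and each added arc the
length $1$. Gluing the right-angled hyperbolic hexagons with these alternate
sides yields a hyperbolic metric $g_0$ with geodesic boundary, and we let
$\cc_\de$ be its conformal class. For small $\de$ the collar lemma
\cite[Chapter 4]{Buser}, applied to the double, gives disjoint strips
$\Col(\si)$ around the arcs $\si=ij\in\mathscr{E}$ which are isometric to
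\[
\{(s,t):\abs{s}<\tfrac{\pi}{2\ell_\si},\ \rho(s)\leq\tfrac12,\ 0\leq t\leq1\}
\ \text{ with metric }\rho^2(ds^2+dt^2),\quad
\rho(s)=\frac{\ell_\si}{\cos(\ell_\si s)}.
\]
The sides $t=0$ and $t=1$ lie on $\Ga_i$ and $\Ga_j$. The range of $s$ has length
at most $\mu_\si\de^{-2}$, and $\int\rho\,ds=O(\abs{\log\de})$. The complement
$M'$ of the strips consists of truncated hexagons which converge to compact
polygons as $\de\to0$. So $L_{g_0}(\pa M)=O(\abs{\log\de})$, and the trace
inequality for $W^{1,1}(M')$ holds with a uniform constant.

Fix $x\in\R^k$ and set $c=\de x$ and $y_\si=\de(x_i+x_j)_+$. We first test $I_c$
with the function given by $e^u=\max(1,y_\si/\rho)$ on $\Col(\si)$ and $u=0$ on
$M'$. If $y_\si>0$, the interval $\{\rho<y_\si\}$ has length
$l=\mu_\si\de^{-2}(1+o(1))$, and
\[
\int_{\Col(\si)}\abs{\na u}^2\leq\int_{\{\rho<y_\si\}}\rho^2\,ds\leq2y_\si,
\qquad \int_{\Col(\si)}(e^{2u}-1-2u)\leq y_\si^2\,l.
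\]
The two sides of $\{\rho<y_\si\}$ contribute $-y_\si^2l$ to the boundary term,
and the part of $\pa M$ where $u=0$ contributes $O(\de\abs{\log\de})$. Hence
$\inf I_c\leq-q(x)+o(1)$.

Conversely, let $u$ be any smooth function. On a strip, the values of $e^u$ at
$t=0$ and $t=1$ differ from $\int_0^1e^u\,dt$ by at most
$\int_0^1e^u\abs{\pa_tu}\,dt$. Together with the trace inequality on $M'$ this
gives
\[
\sum_ic_i\int_{\Ga_i}e^u\leq\sum_\si y_\si\iint_{\Col(\si)}\rho e^u\,ds\,dt
+C\de\int_M\big(1+\abs{\na u}^2+e^{2u}\big).
\]
With $\psi=e^u-1$ we have $e^{2u}-1-2u\geq\psi^2$ and $e^{2u}\leq2\psi^2+2$. So
for small $\de$
\begin{align*}
I_c(u)&\geq\sum_\si\iint_{\Col(\si)}
\big[(\tfrac12-C\de)\rho^2\psi^2-y_\si\rho\psi\big]\,ds\,dt-C\de\abs{\log\de}\\
&\geq-\sum_\si\frac{y_\si^2\,\mu_\si\de^{-2}}{2-4C\de}-C\de\abs{\log\de}
=-q(x)+o(1).
\end{align*}
Thus $W_\de(\de\,\cdot)\to q$ pointwise. As all these functions are convex and
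differentiable, they and their gradients converge locally uniformly
\cite[Theorems 10.8 and 25.7]{Rock}.
\end{proof}

We now turn to prescribed total curvatures, beginning with a description of
blow-up at a single boundary curve. On a flat cylinder we use coordinates
$(s,\theta)$, $\theta\in S^1=\R/2\pi\Z$, and set $z=s+\mathrm{i}\theta$. If
$\Delta u=\ka e^{2u}$ for a constant $\ka$, then $\Theta:=u_{zz}-u_z^2$ is
holomorphic and $w=e^{-u}$ satisfies
\begin{equation}\label{eq:w}
w_{zz}=-\Theta w,\qquad w\Delta w-\abs{\na w}^2=-\ka.
\end{equation}
On a circle $\{s=\text{const}\}$ along which $w_s=-e^{-u}u_s$ is constant we have
$\operatorname{Im}w_{zz}=-\frac12w_{s\theta}=0$, so $\Theta$ is real there.

\begin{lemma}\label{lemma:collar}
Let $\ka_n\geq0$ and $a_n\in\R$ converge to $\ka$ and $a$, and let $u_n$ be
smooth functions on $[0,T)\times S^1$ with
\[
\Delta u_n=\ka_ne^{2u_n},\qquad
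-\pa_su_n=a_n\frac{e^{u_n}}{\int_{\{s=0\}}e^{u_n}}\ \text{ on }\{s=0\}.
\]
Suppose that $u_n$ converges in $C^\infty_{loc}((0,T)\times S^1)$. Then there is
a finite set $\mathcal{S}\subset\{s=0\}$ such that $u_n$ converges in
$C^\infty_{loc}(([0,T)\times S^1)\setminus\mathcal{S})$. If $m=\#\mathcal{S}$ is
not zero, then $\ka=0$ and for every $s_0\in(0,T)$
\begin{equation}\label{eq:quant}
\int_{\{s<s_0\}}\ka_ne^{2u_n}\to a-2\pi m.
\end{equation}
In particular $a\geq2\pi m$ in this case.
\end{lemma}

\begin{proof}
The functions $\Theta_n$ are real on $\{s=0\}$, so they extend holomorphically
to $\{\abs{s}<T\}$ by reflection. They converge on the circles
$\{\abs{s}=s_0\}$, and hence locally smoothly by the maximum principle. By
\eqref{eq:w}, the vector $Y=(w,w_z,w_{\bar z},w_{z\bar z})$ formed from
$w=w_n=e^{-u_n}$ and $\Theta=\Theta_n$ satisfies
\[
\pa_zY=(w_z,-\Theta w,w_{z\bar z},-\Theta w_{\bar z}),\qquad
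\pa_{\bar z}Y=(w_{\bar z},w_{z\bar z},-\bar\Theta w,-\bar\Theta w_z).
\]
The sum of these equations is a linear ODE in $s$ with convergent coefficients.
Thus $w_n$ converges smoothly up to $\{s=0\}$ to some $w\geq0$. This limit
satisfies \eqref{eq:w} and is positive for $s>0$, so its vector $Y$ vanishes
nowhere. Let $\mathcal{S}$ be the zero set of $w$. Away from $\mathcal{S}$ the
$u_n$ converge smoothly to $u=-\log w$.

Suppose that $p\in\mathcal{S}$. Then $w_\theta(p)=0$ and $\int_{\{s=0\}}w^{-1}=\infty$.
By Fatou's lemma $\pa_sw_n=a_n/\int_{\{s=0\}}w_n^{-1}\to0$ on $\{s=0\}$, so
$w_s=0$ there. Hence $\na w(p)=0$, and \eqref{eq:w} gives $\ka=0$ and
$w_{zz}(p)=0$. As $Y(p)\neq0$ we obtain
\[
w=b\abs{z-p}^2+O(\abs{z-p}^3)\quad\text{with }b>0.
\]
So $\mathcal{S}$ is finite, and $u$ is harmonic with $u_s=0$ on
$\{s=0\}\setminus\mathcal{S}$ and $\na u=-2\na\log\abs{z-p}+O(1)$ near each
$p\in\mathcal{S}$. The divergence theorem gives $\int_{\{s=s_0\}}u_s=-2\pi m$.
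This proves \eqref{eq:quant}, whose left hand side equals
$a_n+\int_{\{s=s_0\}}\pa_su_n$.
\end{proof}

We finally write \eqref{def:Md} as a fixed point problem. Choose $g_0$
compatible with $\cc$ so that the $\Ga_i$ have disjoint neighbourhoods $Z_i$
isometric to flat cylinders $[0,T]\times S^1$, with $\Ga_i=\{s=0\}$. For
admissible $d$ and $u\in C^0(M)$ let
\[
\ka_u=\frac{A(d)}{\int_Me^{2u}},\qquad f_u=\ka_ue^{2u},\qquad
h_u=d_i\frac{e^u}{\int_{\Ga_i}e^u}\ \text{ on }\Ga_i.
\]
We let $\K_1(u)$ be the solution $v$ of
\[
\Delta v=f_u+K_0\ \text{ in }M,\qquad\pa_\nu v=h_u\ \text{ on }\pa M,\qquad
\int_Mv=0,
\]
which exists since $\int_MK_0=2\pi\chi$. By \eqref{eq:trafo}, the map
$u\mapsto\ka_ue^{2u}g_0$ is a bijection from the fixed points of $\K_1$ to the
metrics in $\M^d$ which are compatible with $\cc$.

We compare $\K_1$ with an operator for which the collars are decoupled. Let
$\K_0(u)$ be the function $v$ which vanishes outside the $Z_i$ and satisfies on
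each of them
\begin{equation}\label{def:K0}
\Delta v=f_u,\qquad\pa_\nu v=h_u\ \text{ on }\Ga_i,\qquad v=0\ \text{ on }\{s=T\}.
\end{equation}
The maps $\K_t=t\K_1+(1-t)\K_0$, $t\in[0,1]$, are compact on $C^0(M)$, since they
send bounded sets to sets that are bounded in a H\"older space. As $K_0=0$ on
$Z_i$, any fixed point of $\K_t$ solves $\Delta u=\ka_ue^{2u}$ in $Z_i$ with
$\pa_\nu u=h_u$ on $\Ga_i$. By elliptic regularity it is smooth on
$[0,T)\times S^1$.

\begin{lemma}\label{lemma:compact}
Let $d^{(n)}\to d$, with $d^{(n)}$ and $d$ admissible, and let $u_n$ be a fixed
point of the map $\K_{t_n}$ formed with $d^{(n)}$, where $t_n\in[0,1]$. Then a
subsequence of $u_n$ converges locally uniformly on $M\setminus\mathcal{S}$, for
a finite subset $\mathcal{S}$ of the curves $\Ga_i$ with $d_i\geq2\pi$. If
$\mathcal{S}\neq\emptyset$, then $d$ is resonant and $\ka_{u_n}\to0$.
\end{lemma}

\begin{proof}
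The functions $f_{u_n}\geq0$ and $h_{u_n}$ are bounded in $L^1$. The Green's
functions of the two linear problems are bounded from below, bounded away from
the diagonal, and bounded in $L^1$ uniformly in the pole. Green's formula thus
shows that $\K_0(u_n)$ and $\K_1(u_n)$, and hence $u_n$, are bounded in $L^1(M)$
and bounded from above on compact subsets of the interior of $M$. By Jensen's
inequality $\ka_{u_n}$ is bounded, so $f_{u_n}$ is locally bounded in the
interior. Elliptic estimates now give a subsequence for which $\ka_{u_n}$
converges and $u_n$ converges locally uniformly in the interior of $M$, and
locally smoothly in the interior of each $Z_i$.

Apply Lemma \ref{lemma:collar} on each $Z_i$. If the union $\mathcal{S}$ of the
resulting sets is not empty, then $\ka_{u_n}\to0$, so $f_{u_n}\to0$ locally
uniformly outside $\mathcal{S}$. With $m_i=\#(\mathcal{S}\cap\Ga_i)$ we get from
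\eqref{eq:quant} that
\[
0<A(d)=\lim_{n\to\infty}\int_Mf_{u_n}=\sum_{i:\,m_i\geq1}(d_i-2\pi m_i).
\]
All summands are non-negative, and discarding those which vanish gives
\eqref{def:res}.
\end{proof}

\section{Proof of the main results}\label{sect:3}

\begin{proof}[Proof of Theorem \ref{thm:1}]
As $d$ is not resonant, Lemma \ref{lemma:compact} shows that the fixed points of
all $\K_t$ form a compact subset of $C^0(M)$. For $t=1$ this and elliptic
regularity give the compactness claim. Let $\mathcal{B}\subset C^0(M)$ be an open
ball containing all these fixed points. By homotopy invariance it remains to show
that the Leray--Schauder degree $\deg(\mathrm{Id}-\K_0,\mathcal{B},0)$ is not
zero.

Define $\K_0^\eps$ by replacing $\Delta$ with $\Delta+\eps\pa_\theta$ in
\eqref{def:K0}. These are compact $C^1$ maps which converge to $\K_0$ uniformly
on $\overline{\mathcal{B}}$ as $\eps\to0$. We may thus fix $\eps>0$ for which
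$\mathrm{Id}-\K_0^\eps$ has the same degree. A fixed point $u$ of $\K_0^\eps$ is
smooth on $Z_i$ and satisfies $\Delta u+\eps u_\theta=\ka_ue^{2u}$ there.
Multiply by $u_\theta$, which vanishes on $\{s=T\}$, and integrate by parts. The
terms $\langle\na u,\na u_\theta\rangle$, $e^{2u}u_\theta$ and, on $\Ga_i$,
$e^uu_\theta$ are $\theta$-derivatives, so we are left with
\[
\eps\int_{Z_i}u_\theta^2=0.
\]
Consider the space of $H^1$ functions which vanish outside the $Z_i$ and depend
only on $s$ in each $Z_i$. We have shown that the fixed points of $\K_0^\eps$ lie
in this space, so they are the critical points on it of
\[
u\mapsto\frac12\int_M\abs{\na u}^2+\frac{A(d)}2\log\int_Me^{2u}
-\sum_id_i\,u\vert_{\Ga_i}.
\]
This functional is strictly convex. It is coercive because the logarithm is
bounded from below, $u$ being zero outside the $Z_i$. So there is exactly one
fixed point $u$. It is also a fixed point of $\K_0$ and hence lies in
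$\mathcal{B}$.

Suppose that $v=D\K_0^\eps(u)v$. Then $v$ vanishes outside the $Z_i$ and
\[
\Delta v+\eps v_\theta=2f_u(v-\hat v)\ \text{ in }Z_i,\qquad
\pa_\nu v=\frac{d_i}{2\pi}(v-\bar v_i)\ \text{ on }\Ga_i,
\]
where $\hat v=A(d)^{-1}\int_Mf_uv$ and $\bar v_i$ is the mean of $v$ on $\Ga_i$.
Since $f_u$ does not depend on $\theta$, testing with $v_\theta$ again gives
$v_\theta=0$, and so $\pa_\nu v=0$. Testing with $v$ then gives
$\int_M\abs{\na v}^2+2\int_Mf_u(v-\hat v)^2=0$, so $v=0$. The unique fixed point
is therefore non-degenerate and the degree is $\pm1$.
\end{proof}

For Theorem \ref{thm:2} we use the developing map and the holonomy of a
hyperbolic metric. We write $X_0$ for the generator of the unit speed rotation
about a fixed point $o\in\Hy$, and $X_1,X_2$ for the generators of unit speed
translations in two orthogonal directions at $o$. Under the hypotheses of the
theorem we must have $J=\{1\}$ in \eqref{def:res}, so that
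\begin{equation}\label{eq:wall}
\sum_{j\geq2}d_j=2\pi(\chi-m)\quad\text{and}\quad d_1>2\pi m
\qquad\text{for some }m\in\N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:2}, existence]
Let $\gamma=0$ and $d_2,\ldots,d_k\in-2\pi\N$, and fix $\cc$. The vectors
$d^{(n)}=(d_1,d_2+\frac1n,\ldots,d_k+\frac1n)$ are admissible and not resonant.
Theorem \ref{thm:1} gives metrics $g_n=\ka_{u_n}e^{2u_n}g_0\in\M^{d^{(n)}}$, to
which we apply Lemma \ref{lemma:compact}. If $\mathcal{S}$ is empty, the limit of
$u_n$ is a fixed point of $\K_1$ and we are done. So suppose that
$\emptyset\neq\mathcal{S}\subset\Ga_1$. Then $g_n\to0$ locally uniformly on
$M\setminus\mathcal{S}$.

Fix a base point $p_0\in\Ga_1\setminus\mathcal{S}$ and let the developing maps
send it to $o$. As $M$ is planar, we can join $p_0$ to the curves $\Ga_j$,
$j\geq2$, by arcs in $M\setminus\mathcal{S}$ so that the product of the resulting
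based loops, all with the boundary orientation, is homotopic to $\Ga_1^{-1}$. The
lengths of these loops tend to zero. Thus $\Ga_j$ develops onto a circle whose
radius $r_j$ tends to $0$ and whose centre tends to $o$, and it runs through the
angle $\abs{d_j^{(n)}}/\cosh r_j$. This angle equals $\abs{d_j}-\eta_j$ with
$0<\eta_j\to0$. All these curves are concave, so they turn in the same direction.
Since $\abs{d_j}\in2\pi\N$, their holonomies are $\exp(\eta_j(X_0+o(1)))$ for a
suitable orientation of $\Hy$, and the product of these is
\[
\exp\big(\eta(X_0+o(1))\big),\qquad\eta=\sum_{j\geq2}\eta_j>0.
\]
So the holonomy of $\Ga_1$ is a rotation through a small non-zero angle about a
point which tends to $o$. It preserves the curve of constant curvature through
$o$ into which $\Ga_1$ develops. This curve must then be a circle whose radius
tends to zero. Hence $k_{g_n}\vert_{\Ga_1}\to\infty$ and $L_{g_n}(\Ga_1)\to0$.

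Cutting $Z_1$ along the segment $\{\theta=\text{const}\}$ through $p_0$ now gives
a hyperbolic disc whose boundary length tends to zero and whose area tends to
$A(d)>0$. This is impossible. Indeed, developing the disc into the upper
half-plane shows that its area equals $\oint y^{-1}dx$, which is at most its
boundary length.
\end{proof}

For the converse we use surfaces on which $\Ga_1$ lies at the end of a very long
cylinder. Set $b_1=m$ and $b_j=d_j/2\pi$ for $j\geq2$, so that $\sum b_i=\chi$ by
\eqref{eq:wall}. Let $\Sigma$ be a closed Riemann surface of genus $\gamma$ with
distinct points $p_1,\ldots,p_k$. We give the punctured surface a conformal
metric $g_0$ for which the $k$ ends are flat cylinders $[0,\infty)\times S^1$.
For a function $v$ defined near the circle $\{s=0\}$ of the first end we set
\[
\alpha(\theta)=\int_0^\theta v_s(0,\theta')\,d\theta',\qquad
\tau(v)=\int_0^{2\pi}e^{v(0,\theta)+\mathrm{i}\alpha(\theta)}\,d\theta.
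\]
The following lemma is proved in the appendix.

\begin{lemma}\label{lemma:flat}
Up to an additive constant there is a unique function $v_*$ with
$\Delta v_*=K_0$ such that $v_*-b_is$ is bounded on the $i$-th end for every $i$.
Unless $\gamma=0$ and $d_2,\ldots,d_k\in-2\pi\N$, the points $p_i$ can be chosen
so that $\tau(v_*)\neq0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:2}, non-existence]
Choose the points so that $\tau(v_*)\neq0$. For integers $r,R\geq2$ let $M_{r,R}$
be obtained by cutting off the first end at $s=R$ and the other ends at $s=r$.
This defines a conformal structure on $M$, with $\Ga_i$ on the $i$-th end.
Suppose that each of these structures is represented by some
$g=e^{2u}g_0\in\M^d$. We will show that for suitable $r$ and $R$ the holonomy of
$\Ga_1$ is a hyperbolic isometry although $\Ga_1$ develops onto a circle.

\emph{Step 1: uniform estimates.} Let $Q\subset M_{r,R}$ be either the complement
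of the ends or a cylinder $[s,s+1]\times S^1$ in one of them. We claim that
\begin{equation}\label{est:L1}
\int_Q\abs{\na u}\leq C,\qquad C\text{ independent of }Q,\ r\text{ and }R.
\end{equation}
Let $X=\na u/\abs{\na u}$ on $Q\cap\{\na u\neq0\}$ and $X=0$ elsewhere, and let
$\psi\in H^1(M_{r,R})$ satisfy
$\int\langle\na\psi,\na\phi\rangle=\int\langle X,\na\phi\rangle$ for all
$\phi\in H^1$. Then $\norm{\na\psi}_{L^2}\leq C$, so local elliptic estimates
bound the oscillation of $\psi$ on the $\frac12$-neighbourhood of $Q$. Outside
$Q$ the function $\psi$ is harmonic with zero Neumann data. By the maximum
principle we can thus subtract a constant to get $\abs{\psi}\leq C$ everywhere.
Choosing $\phi=u$ gives
\[
\int_Q\abs{\na u}=\int_{\pa M}\psi\,\pa_\nu u-\int_M\psi\,\Delta u
\leq C\Big(\sum_i\abs{d_i}+A(d)+\norm{K_0}_{L^1}\Big).
\]

Next let $\bar u(s)$ be the mean of $u$ on the circles of the first end, and let
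$M(s)$ be the surface obtained by cutting off this end at $s$. Gauss--Bonnet and
\eqref{eq:wall} give
\begin{equation}\label{eq:slope}
2\pi\bar u'(s)=2\pi m+\Area(M(s),g).
\end{equation}
So $\bar u'\geq m$, and Jensen's inequality on $[R-1,R]\times S^1$ together with
the area bound gives $\bar u(R-1)\leq C$. Hence
$\lambda:=e^{\bar u(0)}\leq Ce^{-mR}$.

\emph{Step 2: the flat limit.} The function $v=u-\bar u(0)$ solves
$\Delta v=\lambda^2e^{2v}+K_0$ and is locally bounded in $W^{1,1}$ by
\eqref{est:L1}. As $\Delta v\geq K_0$, it is locally bounded from above in the
interior, and so all its derivatives are locally bounded there. For fixed $r$ we
can thus find a sequence $R\to\infty$ along which $v$ converges in
$C^\infty_{loc}$ to some $v_r$. Since $d_j<2\pi$, Lemma \ref{lemma:collar} shows
that this convergence is smooth up to $\Ga_2,\ldots,\Ga_k$. In particular
\begin{equation}\label{est:area}
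\Area(M(0),g)=O(\lambda^2)\qquad\text{along this sequence.}
\end{equation}
The limit satisfies \eqref{est:L1} and $\Delta v_r=K_0$, and its mean over
circles has slope $b_i$ on the $i$-th end. A harmonic function on
$[0,\infty)\times S^1$ which satisfies \eqref{est:L1} has bounded gradient on
$\{s\geq1\}$. By Fourier expansion it is then an affine function of $s$ up to a
term which decays exponentially with all derivatives. This applies to $v_r$ on
the first end. It also applies on every end to a subsequential limit of $v_r$ as
$r\to\infty$, so this limit is $v_*$ up to a constant. We can therefore fix $r$
with $\tau(v_r)\neq0$. From now on $R\to\infty$ along the corresponding sequence.

\emph{Step 3: the holonomy is hyperbolic.} The circle $\{s=0\}$ of the first end
is homotopic to $\Ga_1$. With respect to $g$ it has speed
$\lambda e^{v(0,\theta)}$, and the integral of its geodesic curvature from $0$ to
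$\theta$ is $\alpha(\theta)$. Its developed frame $F(\theta)\in PSL_2(\R)$ thus
solves
\[
F^{-1}F'=\alpha'X_0+\lambda e^vX_1,\qquad F(0)=\mathrm{Id},
\]
and $F(2\pi)$ is the holonomy. Writing $F=\Psi\exp(\alpha X_0)$ we get
$\Psi^{-1}\Psi'=\lambda e^v(X_1\cos\alpha+X_2\sin\alpha)$. By \eqref{eq:slope}
and \eqref{est:area} we have $\alpha(2\pi)=2\pi m+O(\lambda^2)$. As
$\exp(2\pi X_0)=\mathrm{Id}$, it follows that
\[
F(2\pi)=\exp\Big(\lambda\big(X_1\operatorname{Re}\tau(v_r)
+X_2\operatorname{Im}\tau(v_r)+o(1)\big)\Big).
\]
The generators of hyperbolic isometries form an open cone and $\tau(v_r)\neq0$,
so the holonomy is hyperbolic for large $R$.

\emph{Step 4: $\Ga_1$ develops onto a circle.} On the first end the function
$\Theta=u_{zz}-u_z^2$ is holomorphic, and it is real on $\Ga_1=\{s=R\}$. It
extends by reflection to $[0,2R]\times S^1$ and is uniformly bounded on the two
boundary circles of this cylinder. On $\Ga_1$ it therefore differs from its
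zeroth Fourier coefficient by $O(e^{-R})$. This coefficient does not depend on
$s$ and converges to the corresponding coefficient for $v_r$. Letting
$s\to\infty$ shows that the latter is $-m^2/4$. So $\Theta<0$ on $\Ga_1$ for
large $R$.

On $\Ga_1$ the function $w=e^{-u}$ satisfies $w_s=-k_g$, and \eqref{eq:w} with
$\ka=1$ gives
\[
k_g^2-1=2ww_{\theta\theta}-w_\theta^2-4\Theta w^2.
\]
Evaluating at a minimum of $w\vert_{\Ga_1}$ we find $\abs{k_g}>1$. Thus $\Ga_1$
develops onto a circle, whose centre is fixed by the holonomy. This contradicts
Step 3.
\end{proof}

It remains to discuss uniqueness.

\begin{proof}[Proof of Theorem \ref{thm:3} (i)]
Existence follows from Theorem \ref{thm:1}, since $d$ is not resonant. Let $g$
and $g'=e^{2u}g$ be in $\M^d$. If all $d_i\leq0$, we test the equation for $u$
with $u$. Computing with respect to $g$, this gives
\[
\int_M\abs{\na u}^2+u(e^{2u}-1)
=\sum_id_i\Big(\frac{\int_{\Ga_i}ue^u}{\int_{\Ga_i}e^u}
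-\frac{\int_{\Ga_i}u}{L_g(\Ga_i)}\Big)\leq0,
\]
as the brackets are non-negative by Chebyshev's integral inequality. So $u=0$.

If all $d_i\geq0$, then $\pa M$ is convex, so the developing map identifies the
universal cover with a closed convex subset of $\Hy$. The lifts of $\Ga_i$ are
not closed curves, so $k_g\leq1$. If $k_g=1$ on some $\Ga_i$, this convex set
would be a horodisc and have only one boundary curve, which is impossible for
$\chi<0$. Hence $g=g_c$ and $g'=g_{c'}$ with $c,c'\in[0,1)^k$, and $c_i=c_i'=0$
whenever $d_i=0$. Convexity of $W$ gives
\[
0\leq\sum_i(c_i-c_i')\big(L_g(\Ga_i)-L_{g'}(\Ga_i)\big)
=-\sum_{i:\,d_i>0}d_i\frac{(c_i-c_i')^2}{c_ic_i'}.
\]
So $c=c'$, and $g=g'$ by Proposition \ref{prop:c}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3} (ii)]
Let $P=\{i:d_i>0\}$ and $N=\{j:d_j<0\}$, and set $D_+=\sum_Pd_i$ and
$D_-=\sum_N\abs{d_j}$. By assumption $\eta:=D_-/D_+\in(0,1)$. Divide $[0,D_-]$
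into consecutive intervals of lengths $\eta d_i$, $i\in P$, and also into
consecutive intervals of lengths $\abs{d_j}$, $j\in N$. Let $a_{ij}$ be the
length of the intersection of the $i$-th and the $j$-th interval, so that
\[
\sum_{j\in N}a_{ij}=\eta d_i,\qquad\sum_{i\in P}a_{ij}=\abs{d_j}.
\]

We first choose the arcs $\mathscr{E}$. In a planar part of $M$, arrange the
boundary curves with indices in $P$ in order along a line, and those with indices
in $N$ in order along a parallel line. Join $i\in P$ to $j\in N$ by a segment
whenever $a_{ij}>0$. These segments do not cross, and we give them a large weight
$\Lambda$, to be fixed below. If $\#P\geq2$, we also join consecutive elements of
$P$. If $P=\{i\}$, we instead add an arc from $\Ga_i$ to itself which closely
surrounds one $\Ga_j$, $j\in N$, and the segment $ij$. This arc is essential
since $\chi<0$. The additional arcs get the weight $1$, and every element of $P$
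is an endpoint of one of them.

We work on the orthant $O=\{x\in\R^{P\cup N}:x_id_i>0\text{ for all }i\}$ and set
the remaining coordinates equal to zero. The function \eqref{def:q} splits
according to the weights as $q=q_1+\Lambda q_2$, with
$q_1\geq\frac12\max_Px_i^2$. With $W_\de$ as in Lemma \ref{lemma:strips} we define
\[
E(x)=q(x)-\sum_{P\cup N}d_i\log\abs{x_i},\qquad
E_\de(x)=W_\de(\de x)-\sum_{P\cup N}d_i\log\abs{x_i}.
\]
Then $E_\de\to E$ in $C^1_{loc}(O)$. By Proposition \ref{prop:c}, a critical
point $x$ of $E_\de$ gives a metric $g_{\de x}\in\M^d$ compatible with $\cc_\de$,
and different critical points give different metrics. So it suffices to find two
critical points of $E_\de$ for small $\de$.

\emph{A local minimum.} Let $V\subset O$ be the set on which
$\abs{x_j}\geq x_i/2$ for all pairs with $a_{ij}>0$. On $V$ we have
\[
\sum_N\abs{d_j}\log\abs{x_j}=\sum_{i,j}a_{ij}\log\abs{x_j}
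\geq\eta\sum_Pd_i\log x_i-D_-\log2,
\]
and hence
\[
E(x)\geq q_1(x)-(1-\eta)\sum_Pd_i\log x_i-D_-\log2+\Lambda q_2(x).
\]
Let $x^0\in V$ have entries $1$ on $P$ and $-1$ on $N$. Then $E(x^0)=q_1(x^0)$
does not depend on $\Lambda$. On $Y=\{x\in V:E(x)\leq E(x^0)+1\}$ the last
estimate gives $C^{-1}\leq x_i\leq C$ for $i\in P$ and $\Lambda q_2\leq C$, with
$C$ independent of $\Lambda$. The $\abs{x_j}$, $j\in N$, are then bounded from
below by the definition of $V$ and from above by the bound on $E$. So $Y$ is
compact. We fix $\Lambda$ so large that $\Lambda q_2\leq C$ forces
$x_i+x_j<x_i/2$ on $Y$ whenever $a_{ij}>0$. Then $Y$ lies in the interior of $V$,
so $E=E(x^0)+1$ on $\pa Y$. Consequently $E_\de$ has a local minimum in the
interior of $Y$ for small $\de$.

\emph{The degree is zero.} For $t\geq1$ let $E^t$ be obtained from $E$ by
replacing $d_j$ with $td_j$ for all $j\in N$. At a critical point of $E^t$ we
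have $x_i\pa_iq=d_i$ for $i\in P$ and $x_j\pa_jq=td_j$ for $j\in N$. Summing
gives
\[
0\leq2q(x)=D_+-tD_-.
\]
So there is no critical point for $t>1/\eta$, and the $x_i$, $i\in P$, are
bounded uniformly in $t$. For $j\in N$ we have $\pa_jq>0$, which requires
$\abs{x_j}<\max_Px_i$. Thus $x$ and $\na q(x)$ are bounded, and the equations
then bound all $\abs{x_i}$ from below. We can therefore choose an open set $U$
with compact closure in $O$ which contains $Y$ and the critical points of all
$E^t$. By homotopy invariance $\deg(\na E,U,0)=0$, and so
$\deg(\na E_\de,U,0)=0$ for small $\de$.

The gradient of a $C^1$ function has index $1$ at a local minimum which is an
isolated critical point \cite{Amann}. Hence the local minimum found above is not
the only critical point of $E_\de$ in $U$.
\end{proof}

\section{Appendix}

The function $v_*$ comes from the standard construction of flat cone metrics,
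see \cite{Troyanov}. We recall it in order to see how $\tau(v_*)$ depends on the
points.

\begin{proof}[Proof of Lemma \ref{lemma:flat}]
Uniqueness holds because the difference of two such functions is bounded and
harmonic, so extends to a harmonic function on $\Sigma$. For existence let
$\beta_i=-b_i-1$, so that $\sum\beta_i=2\gamma-2$ and $\beta_1=-m-1$. Fix a
smooth conformal metric $\bar g$ on $\Sigma$ with Green's function
$G(z,p)\sim-\frac1{2\pi}\log\abs{z-p}$, and a function $\phi_0$ with
$\Delta_{\bar g}\phi_0=K_{\bar g}+2\pi(2\gamma-2)/\Area(\Sigma,\bar g)$. For any
points $p_i$, distinct or not, the metric
\[
g_*=\exp\Big(2\phi_0-4\pi\sum_i\beta_iG(\cdot,p_i)\Big)\,\bar g
\]
is flat away from the $p_i$. If the points are distinct, then near $p_i$ it is a
smooth positive multiple of $\abs{z-p_i}^{2\beta_i}\abs{dz}^2$, and
$g_*=e^{2v_*}g_0$ defines the required function.

Near $p_1$ we have $g_*=\abs{\omega}^2$ for a meromorphic one-form $\omega$ with a
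pole of order $m+1$, which is unique up to a constant of modulus one. Since
$\alpha$ is the restriction of a harmonic conjugate of $v_*$, we have
$\abs{\tau(v_*)}=2\pi\abs{\operatorname{Res}_{p_1}\omega}$. This modulus of the
residue is defined, and continuous in the points, as long as $p_1$ differs from
$p_2,\ldots,p_k$. It therefore suffices to make it non-zero for a configuration
in which some of $p_2,\ldots,p_k$ coincide.

There is a set $J'\subset\{2,\ldots,k\}$ for which
$\beta:=\sum_{j\in J'}\beta_j$ is not in $\{0,\ldots,m-1\}$. If $\gamma\geq1$ we
take $J'=\{2,\ldots,k\}$, for which $\beta=m+2\gamma-1$. If $\gamma=0$ we take
$J'=\{j\}$ for some $j\geq2$ with $d_j\notin-2\pi\N$. Place the points $p_j$,
$j\in J'$, at the centre $z=0$ of a coordinate disc, the other points $p_j$,
$j\geq2$, outside this disc, and $p_1$ at $z=\eps>0$. Near $p_1$ we then have
\[
\omega=(z-\eps)^{-m-1}z^\beta e^{h_\eps(z)}\,dz,
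\]
where the $h_\eps$ are holomorphic and uniformly bounded on a fixed disc around
$0$. Hence
\[
\operatorname{Res}_{p_1}\omega
=\eps^{\beta-m}e^{h_\eps(\eps)}
\Big(\frac{\beta(\beta-1)\cdots(\beta-m+1)}{m!}+O(\eps)\Big),
\]
which is not zero for small $\eps$.
\end{proof}

\end{document}
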